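# A short proof that Egorov's theorem at the Ehrenfest time detects quantum unique ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that a sequence of Laplace eigenfunctions on a compact hyperbolic surface equidistributes in phase space if and only if it satisfies Egorov's theorem, in Zelditch's quantization, at the backward Ehrenfest time. Han also computed the limit of the remainder at that time. We give a short proof of this theorem and of its two quantitative companions. The only dynamical input is ergodicity of the geodesic flow. The proof also gives two improvements: polynomial rates transfer in both directions with the same exponent $\delta\le1$, and the forward Egorov estimate holds uniformly for all times.

## 1. Results

### Notation

Let $M=\Gamma\backslash\mathbb D$ be a compact connected hyperbolic surface and $X=\Gamma\backslash \mathrm{PSU}(1,1)$ its unit tangent bundle. Let $L$ be the Liouville probability measure on $X$. The generators $Q$, $U$, $U_-$ of the geodesic, stable horocycle and unstable horocycle flows satisfy
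$$[Q,U]=U,\qquad [Q,U_-]=-U_-,\qquad [U,U_-]=2Q.$$
The field $\Theta=\frac12(U-U_-)$ rotates the fibres of $X\to M$ with period $2\pi$. Write $A_t=e^{tQ}$ and $N_s=e^{sU}$ for composition with the first two flows. These operators are unitary on $L^2(X)$, and
$$\begin{aligned}UA_t&=e^{-t}A_tU,& U_-A_t&=e^{t}A_tU_-,\\ QN_s&=N_s(Q+sU),& U_-N_s&=N_s(U_--2sQ-s^2U).\end{aligned}\tag{1}$$
Han's *Schrödinger group* $S_\tau=e^{-i\tau U^2/4}$ is defined on $L^2(X)$ by the spectral theorem.

Put $\|f\|_n^2=\sum_D\|Df\|_{L^2}^2$ and $\|f\|_{C^n}=\max_D\|Df\|_\infty$, where $D$ runs over the words of length at most $n$ in $Q,U,U_-$. Thus $\|\cdot\|_n$ is the $H^n$ norm. For a distribution $\omega$ and an operator $P$ on $C^\infty(X)$, put
$$\|\omega\|_{-n}=\sup\{|\omega(f)|:f\in C^\infty(X),\ \|f\|_n\le1\},\qquad(\omega P)(f)=\omega(Pf).$$
Test functions $f$ are always smooth. Constants $C$ depend only on $M$ and the Sobolev indices, unless indicated otherwise.

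Let $\Delta\varphi=(\lambda^2+\frac14)\varphi$ with $\lambda>1$, where $\varphi$ has $L^2$ norm one for the normalized area. Set
$$h=\lambda^{-1},\qquad T_E=\tfrac12|\log h|,\qquad \sigma_t=he^{-2t},$$
so that $\sigma_{-T_E-T}=e^{2T}$. With Zelditch's quantization $\operatorname{Op}$, recalled in §2, define
$$W(f)=\langle\operatorname{Op}(f)\varphi,\varphi\rangle,\qquad W_t=WA_t,\qquad R_t=W_t-W.$$
Thus $R_t$ is the remainder in Egorov's theorem, and $W(1)=1$. Along a sequence of eigenfunctions $\varphi_j$ we usually omit the index $j$.

### The main theorem

**Theorem A** (Han [6, Theorem 1.2]). *Suppose that $W\to\nu$ as distributions along a sequence of eigenfunctions with $h\to0$. Then for every $T\in\mathbb R$ and every $f$,*
$$R_{-T_E-T}(f)\longrightarrow\nu(S_{e^{2T}}f-f).\tag{2}$$
*For each $T$, the right side determines $\nu$ among all distributions with $\nu Q=0$ and $\nu(1)=1$. The following are equivalent.*

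*(i) $\nu=L$.*

*(ii) $R_{-T_E}(f)\to0$ for every $f$.*

*(iii) For every $f$ there are $T_j\ge0$ with $T_j\to\infty$ and $\sup_{-T_E-T_j\le t\le0}|R_t(f)|\to0$.*

*In (ii), $-T_E$ may be replaced by $-T_E-T$ for any fixed $T$. In (iii), $T_j$ may be chosen independently of $f$.*

By Lemma 1 below, the distributions $W$ are bounded in $H^{-3}$, so every sequence has a convergent subsequence. Hence an arbitrary sequence with $h\to0$ equidistributes if and only if it satisfies (ii). In particular, quantum unique ergodicity is equivalent to (ii) for every eigenbasis.

The same tools give Han's other two main theorems, in a stronger form.

**Theorem B.** *Every eigenfunction with $\lambda>1$ satisfies the following.*

*(a) $|R_t(f)|\le6h\|f\|_{C^3}$ for all $t\ge0$.*

*(b) $\|R_t\|_{-19}\le Che^{2|t|}$ for $-T_E\le t\le0$.*

*(c) For $n\ge0$, $\varepsilon\ge0$ and $-(1+\varepsilon)T_E\le t\le0$,*
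$$\|R_t\|_{-\max(19,3n)}\le C\big(h^{1-13\varepsilon}+h^{-2n\varepsilon}\|W-L\|_{-n}\big).$$

*(d) For $n\ge3$,*
$$\|W-L\|_{-n-2}\le C\big(h+\|R_{-T_E}\|_{-n}\big).$$

### Previous results

To my knowledge, [6] contains the only earlier proof of Theorem A.

Theorem 1.1 of [6] gives (b) with 20 in place of 19. It gives (a) only for $0\le t\le\rho T_E$, with the bound $C(\rho)h\|f\|_{C^{2\lfloor\rho\rfloor+6}}$.

Theorem 1.3 of [6] says that a polynomial rate $\|W-L\|_{-n_1}=O(h^{\delta_1})$ is equivalent to a polynomial rate $\|R_{-T_E}\|_{-n_2}=O(h^{\delta_2})$. Its forward implication, including the estimate beyond $-T_E$, is contained in (c). For the converse it obtains
$$n_1=\max(n_2,20)+2,\qquad \delta_1<\frac{\beta}{2n_1+2+\beta}\min\{\delta_2,\tfrac12\},$$
where $\beta\le\frac12$ depends on the spectral gap. Part (d) gives $n_1=\max(n_2,3)+2$ and $\delta_1=\min\{\delta_2,1\}$.

### What is new

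Besides the improvements (a) and (d), there are three simplifications.

1. **Egorov implies equidistribution by a subtraction.** The distributions $W$ and $W_t$ satisfy equations that differ only in the coefficient of $U^2$. Subtracting them expresses $WU^2$ exactly through $R_t$. This direction therefore needs neither the Schrödinger group nor a long-time estimate. In [6] it uses both.

2. **One elementary inequality replaces the horocycle theory.** Lemma 2 applies to arbitrary distributions. It replaces the positivity lemma of [6], Furstenberg's unique ergodicity theorem [4], and the effective equidistribution theorems of Burger [1] and Flaminio–Forni [3].

3. **One derivative suffices to bound $W$.** This gives growth $e^{|t|}$ for $W_t$, instead of the $e^{2|t|}$ in [6]. Since $he^{T_E}=h^{1/2}\to0$, a single integration proves (2), in place of a twice-iterated Duhamel expansion. The same bound removes the induction in forward time.

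The Schrödinger group and the idea of using it to absorb the term $\sigma_tU^2$ are Han's. Everything I need about it is proved below. The outside inputs are the construction of the quantization, ergodicity of the geodesic flow [8], and textbook analysis.

## 2. An equation and a bound for $W$

We recall the construction of $W$ from Helgason [7, Introduction, §4] and Zelditch [10], [11, Propositions 2.1 and 2.2]. Describe a unit tangent vector to $\mathbb D$ by its base point $z$ and its forward endpoint $b\in\partial\mathbb D$. Put $e^{\langle z,b\rangle}=(1-|z|^2)/|z-b|^2$. There is a unique distribution $\psi$ on $\partial\mathbb D$ such that
$$\varphi(z)=\frac1{2\pi}\int e^{(i\lambda+\frac12)\langle z,b\rangle}\psi(b)\,db.$$
The function $\operatorname{Op}(f)\varphi$ is defined by inserting $f(z,b)$ in this integral.

The distribution $\Phi=e^{(i\lambda-\frac12)\langle z,b\rangle}\psi(b)$ is $\Gamma$-invariant, and the normalized measure on the fibre over $z$ is $e^{\langle z,b\rangle}db/2\pi$. The fields $Q$ and $U$ preserve $b$, with $Q\langle z,b\rangle=1$ and $U\langle z,b\rangle=0$. So $\Phi$ is a distribution on $X$ with fibre mean $\varphi$, and
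$$Q\Phi=\zeta\Phi,\qquad U\Phi=0,\qquad W(f)=\int_X f\,\bar\varphi\,\Phi\,dL,\qquad\text{where }\zeta=i\lambda-\tfrac12.\tag{3}$$
On functions lifted from $M$ we have $\Delta=-Q^2+Q-U^2$. Indeed, in the upper half-plane with $b=\infty$, we have $Q=y\partial_y$ and $U^2=y^2\partial_x^2$.

**Lemma 1.** *For all $t\in\mathbb R$,*
$$W_t\,(hQ^2+2iQ+\sigma_tU^2)=0\tag{4}$$
*and*
$$|W_t(f)|\le3e^{|t|}\|f\|_{C^1}\le Ce^{|t|}\|f\|_3.\tag{5}$$

The equation at $t=0$ and the fibre expansion of $\Phi$ used below are due to Zelditch; see [11] and the references at [6, Theorem 3.5].

*Proof.* We have $2\zeta-2i\lambda=-1$ and $\zeta(\zeta-2i\lambda)=\lambda^2+\frac14$. So (3) and the product rule give
$$(Q^2-2i\lambda Q+U^2)(\bar\varphi\Phi)=\big((Q^2-Q+U^2+\lambda^2+\tfrac14)\bar\varphi\big)\Phi=0.$$
Integrating by parts gives (4) at $t=0$. Composing with $A_t$ and using (1) gives it for all $t$.

For the bound, expand $\Phi=\sum_m\Phi_m$ in a Fourier series along the fibres, with $\Theta\Phi_m=im\Phi_m$ and $\Phi_0=\varphi$. The operators $E_\pm=Q\pm i(U-\Theta)$ satisfy $[\Theta,E_\pm]=\pm iE_\pm$ and $E_+^*=-E_-$. By (3), $E_\pm\Phi=(\zeta\mp i\Theta)\Phi$. Comparing Fourier components,
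$$E_+\Phi_m=c_m\Phi_{m+1},\qquad E_-\Phi_{m+1}=-\bar c_m\Phi_m,\qquad c_m=i\lambda+m+\tfrac12\ne0.$$
Hence every $\Phi_m$ is smooth, and
$$c_m\|\Phi_{m+1}\|_0^2=\langle E_+\Phi_m,\Phi_{m+1}\rangle=-\langle\Phi_m,E_-\Phi_{m+1}\rangle=c_m\|\Phi_m\|_0^2.$$
So $\|\Phi_m\|_0=1$ for every $m$.

Expand $g=f\bar\varphi$ in the same way. Since $\Theta\varphi=0$, Cauchy–Schwarz and Parseval give
$$|W(f)|\le\sum_m\|g_m\|_0\le\|g\|_0+\Big(\sum_{m\ne0}m^{-2}\Big)^{1/2}\|\Theta g\|_0\le\|f\|_\infty+2\|\Theta f\|_\infty.$$
Apply this to $A_tf$ and use $\Theta A_t=\frac12A_t(e^{-t}U-e^tU_-)$. This proves the first inequality in (5). The second is Sobolev embedding in dimension three. ∎

At $t=0$, the lemma gives
$$\|WQ\|_{-5}=\tfrac h2\|W(Q^2+U^2)\|_{-5}\le Ch.\tag{6}$$
In particular, every limit $\nu$ satisfies $\nu Q=0$ and $\nu(1)=1$.

## 3. Egorov's theorem implies equidistribution

**Lemma 2** (a Poincaré inequality). *Let $n\ge1$ and $\omega\in H^{-n}(X)$, with $\omega(1)=0$. Then*
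$$\|\omega\|_{-n}\le C\big(\|\omega Q\|_{-n}+\|\omega U^2\|_{-n}\big).$$

We construct an average that changes $\omega$ little and contracts $H^n$ modulo constants. The argument is in the spirit of Margulis's thickening method [9] and of the treatment of almost invariant measures in [2]. For related results on the cohomology of the weak stable foliation, see [5].

*Proof.* Let $\kappa=\|\omega Q\|_{-n}+\|\omega U^2\|_{-n}$. Fix an even $\chi\in C_c^\infty(\mathbb R)$ with integral one. For $\ell\ge1$, put
$$B=\iint\chi(r)\chi(s)A_rN_s\,dr\,ds,\qquad P_\ell=\frac1\ell\int_0^\ell A_{-t}\,dt.$$

*Step 1: averaging changes $\omega$ by $O(\kappa)$.* For $t\in\mathbb R$ and $s\ge0$,
$$\omega(A_t-1)=\int_0^t\omega QA_r\,dr,\qquad \omega(N_s+N_{-s}-2)=\int_{-s}^s(s-|r|)\,\omega U^2N_r\,dr.$$
The operator $BP_\ell$ is a product of three one-parameter averages, each bounded on $H^n$. By these identities and the evenness of $\chi$, each of them changes $\omega$ by at most $C_\ell\kappa$ in $H^{-n}$. Telescoping gives
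$$\|\omega-\omega BP_\ell\|_{-n}\le C_\ell\kappa.$$

*Step 2: $B$ smooths in the directions $Q$ and $U$.* We claim that
$$\|Bg\|_n\le C\sum_{k=0}^n\|U_-^kg\|_0.\tag{7}$$
Let $D$ be a word of length at most $n$. By (1) and the commutation relations,
$$DA_rN_s=\sum_{p+q+k\le n}c_{pqk}(r,s)\,A_rN_s\,Q^pU^qU_-^k$$
with smooth coefficients $c_{pqk}$. Moreover,
$$A_rN_sU=\partial_s(A_rN_s),\qquad A_rN_sQ=(\partial_r-s\partial_s)(A_rN_s).$$
So integration by parts in $(r,s)$ removes all factors $Q$ and $U$ from the integral for $DBg$. Since $A_rN_s$ is unitary, (7) follows.

*Step 3: $P_\ell$ makes the right side of (7) small.* By (1), $U_-^kA_{-t}=e^{-kt}A_{-t}U_-^k$. Hence
$$\|U_-^kP_\ell f\|_0\le\ell^{-1}\|f\|_n\qquad(1\le k\le n).$$
The geodesic flow is ergodic, so the mean ergodic theorem gives $\|P_\ell f-L(f)\|_0\to0$ as $\ell\to\infty$. This convergence is uniform on the unit ball of $H^n$, because that ball is precompact in $L^2$ and $\|P_\ell\|_{L^2\to L^2}\le1$.

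Apply (7) to $g=P_\ell f-L(f)$. We can then fix $\ell$, depending only on $M$ and $n$, so that
$$\|BP_\ell f-L(f)\|_n\le\tfrac12\|f\|_n\quad\text{for all }f.$$
Since $\omega(1)=0$, it follows that $\|\omega BP_\ell\|_{-n}\le\frac12\|\omega\|_{-n}$. With Step 1, this gives $\|\omega\|_{-n}\le2C_\ell\kappa$. ∎

Every distribution on $X$ lies in some $H^{-n}$, and $LQ=LU^2=0$. Therefore
$$\omega Q=\omega U^2=0\quad\Longrightarrow\quad\omega=\omega(1)L.\tag{8}$$

Now subtract (4) at time $0$ from (4) at time $t$. The result is the exact identity
$$\boxed{\;(\sigma_t-h)\,WU^2=-R_t\,(hQ^2+2iQ+\sigma_tU^2).\;}\tag{9}$$

**Proof of (ii)⇒(i) in Theorem A.** Let $t=-T_E-T$ with $T$ fixed, and suppose that $R_t\to0$ as distributions. Since $\sigma_t=e^{2T}$, identity (9) gives $\nu U^2=0$. We already know that $\nu Q=0$ and $\nu(1)=1$. By (8), $\nu=L$. ∎

## 4. The limit of the remainder

The next lemma is part of [6, Lemma 6.1]. We give a condensed version of its proof.

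**Lemma 3.** *The group $S_\tau$ preserves $C^\infty(X)$, commutes with $U$, and satisfies $LS_\tau=L$. Moreover,*
$$\|S_\tau f\|_n\le C(1+|\tau|)^{2n}\|f\|_{3n},\qquad QS_\tau=S_\tau Q_\tau,\quad\text{where }Q_\tau=Q-\tfrac{i\tau}2U^2.\tag{10}$$
*The map $\tau\mapsto S_\tau f$ is $C^1$ in every $H^n$, with derivative $-\frac i4U^2S_\tau f$.*

*Proof.* Let $Y=-iU$ be the self-adjoint generator of $N_s$. Then $S_\tau=F_\tau(Y)$ with $F_\tau(\eta)=e^{i\tau\eta^2/4}$. This operator is unitary, commutes with $U$ and fixes constants, so $LS_\tau=L$.

For a word $D$ of length at most $n$, (1) gives $DN_s=N_s\sum_{k\le2n}s^kD_k$, with differential operators $D_k$ of order at most $n$. If $F(\eta)=\int u(s)e^{is\eta}ds$ is a Schwartz function, then $F(Y)=\int u(s)N_s\,ds$. Hence
$$DF(Y)f=\sum_{k\le2n}(-i)^kF^{(k)}(Y)D_kf.$$
The same identity holds, in distributions, for $F=F_\tau$. To see this, apply it to $F_\tau(\eta)e^{-\delta\eta^2}$ and let $\delta\downarrow0$. Dominated convergence applies in the spectral theorem, because smooth functions lie in the domain of every power of $Y$.

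Since $|F_\tau^{(k)}(\eta)|\le C(1+|\tau|)^k(1+|\eta|)^k$, we obtain the bound in (10), and hence smoothness. For $D=Q$ we have $D_0=Q$ and $D_1=U$, which gives $QS_\tau=S_\tau Q_\tau$.

Finally, the spectral theorem gives $S_\tau f-S_{\tau'}f=-\frac i4\int_{\tau'}^\tau S_\rho U^2f\,d\rho$ in $L^2$. By (10), $\tau\mapsto S_\tau f$ is therefore continuous in every $H^n$. The same then holds for the integrand, which proves the last assertion. ∎

**Lemma 4.** *For $t\le0$,*
$$\|W_t-WS_{\sigma_t-h}\|_{-13}\le Ch^{1/2}(1+\sigma_t)^9.$$

*Proof.* Fix $t$ and put $K=1+\sigma_t$. For $t\le r\le0$, let
$$\tau=\sigma_t-\sigma_r\in[0,\sigma_t],\qquad\omega_r=W_rS_\tau.$$
Then $\omega_t=W_t$ and $\omega_0=WS_{\sigma_t-h}$. Since $d\tau/dr=2\sigma_r$, equation (4) and Lemma 3 give, on each test function,
$$\partial_r\omega_r=W_r\big(Q-\tfrac i2\sigma_rU^2\big)S_\tau=\tfrac{ih}2W_rQ^2S_\tau=\tfrac{ih}2\,\omega_rQ_\tau^2.\tag{11}$$
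By (5) and (10), $\|\omega_r\|_{-9}\le Ce^{|r|}K^6$. Also $\|Q_\tau f\|_n\le CK\|f\|_{n+2}$. So $\|\partial_r\omega_r\|_{-13}\le Che^{|r|}K^8$. Integrating, and using $he^{|t|}=(h\sigma_t)^{1/2}$, we get
$$\|\omega_r-\omega_0\|_{-13}\le Che^{|t|}K^8\le Ch^{1/2}K^9\qquad(t\le r\le0).\tag{12}$$
Take $r=t$. ∎

**End of the proof of Theorem A.** The distributions $W$ are bounded in $H^{-3}$, which embeds compactly in $H^{-4}$. Hence
$$\epsilon_j:=h^{1/2}+\|W-\nu\|_{-4}\longrightarrow0.$$
By Lemma 4 and (10) with $n=4$,
$$\|R_t-\nu(S_{\sigma_t-h}-1)\|_{-13}\le C\epsilon_j(1+\sigma_t)^9\qquad(t\le0).\tag{13}$$

*The limit formula.* Take $t=-T_E-T$, which is eventually negative. Then $\sigma_t=e^{2T}$, and (2) follows from (13) and the continuity of $\tau\mapsto S_\tau f$.

*The equivalences.* If $\nu=L$, then $\nu(S_\tau-1)=0$ for all $\tau$. Define $T_j$ by $e^{2T_j}=1+\epsilon_j^{-1/10}$. Then $T_j\to\infty$, and (13) gives
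$$\sup_{-T_E-T_j\le t\le0}\|R_t\|_{-13}\le C\epsilon_j\big(2+\epsilon_j^{-1/10}\big)^9\longrightarrow0.$$
Thus (i) implies (iii), with $T_j$ independent of $f$. Clearly (iii) implies (ii), also at $-T_E-T$ for any fixed $T$. The implication (ii)⇒(i) was proved in §3.

*The limits determine $\nu$.* Let $\tau=e^{2T}$, and let $\omega$ be the difference of two candidates for $\nu$. Then $\omega(1)=0$, $\omega Q=0$ and $\omega S_\tau=\omega$. Using the commutation relation in (10), as in [6, Proposition 8.3],
$$0=\omega QS_\tau=\omega S_\tau Q_\tau=\omega Q_\tau=-\tfrac{i\tau}2\,\omega U^2.$$
By (8), $\omega=0$. ∎

## 5. Proof of Theorem B

**Part (a).** By (4) and (5), the function $w(t)=W_t(f)$ satisfies, for $t\ge0$,
$$w''+2i\lambda w'=q,\qquad q(t)=-e^{-2t}W_t(U^2f),\qquad |q(t)|\le3e^{-t}\|f\|_{C^3}.$$
Let $k(t)=(1-e^{-2i\lambda t})/(2i\lambda)$, so that $|k|\le h$. Variation of constants gives
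$$R_t(f)=k(t)\,W(Qf)+\int_0^tk(t-r)\,q(r)\,dr.$$
Each of the two terms is at most $3h\|f\|_{C^3}$ in absolute value.

**Parts (b) and (c).** We first improve $h^{1/2}$ to $h$ in Lemma 4, keeping the notation of its proof. Since $\|\omega_0\|_{-9}\le CK^6$, estimate (12) gives $\|\omega_r\|_{-13}\le CK^9$. By (4), $W_rQ=\frac i2W_r(hQ^2+\sigma_rU^2)$. Substituting this in (11) gives
$$\partial_r\omega_r=-\tfrac h4\,\omega_r\,(hQ_\tau^2+\sigma_rU^2)\,Q_\tau.$$
As $h\le\sigma_r$, it follows that $\|\partial_r\omega_r\|_{-19}\le Ch\sigma_rK^{12}$. Since $\int_t^0\sigma_r\,dr\le K$, we obtain
$$\|W_t-WS_{\sigma_t-h}\|_{-19}\le ChK^{13}.\tag{14}$$
This recovers [6, Theorem 6.3]. Because $LS_\tau=L$,
$$R_t=(W_t-WS_{\sigma_t-h})+(W-L)(S_{\sigma_t-h}-1).\tag{15}$$

In (b) we have $h\le\sigma_t\le1$. By (14), the first term of (15) is $O(h)$ in $H^{-19}$. The second is $O(\sigma_t)$, because $\|W-L\|_{-3}\le C$ and Lemma 3 gives $\|(S_{\sigma_t-h}-1)f\|_3\le C\sigma_t\|f\|_{11}$. Since $\sigma_t=he^{2|t|}$, this proves (b).

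In (c) we have $K\le2h^{-\varepsilon}$. By (14), the first term of (15) is $O(h^{1-13\varepsilon})$ in $H^{-19}$. By (10), the second has $H^{-3n}$ norm at most $CK^{2n}\|W-L\|_{-n}$. This proves (c).

**Part (d).** Take $t=-T_E$ in (9), so that $\sigma_t=1$. The spectrum of $M$ is discrete, so $1-h$ is bounded below by a positive constant depending only on $M$. Hence
$$\|WU^2\|_{-n-2}\le C\|R_{-T_E}\|_{-n}.$$
Since $n\ge3$, estimate (6) gives $\|WQ\|_{-n-2}\le Ch$. Apply Lemma 2 to $W-L$ in $H^{-n-2}$. ∎
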